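\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Wd}{W_{\partial}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Minimal hypersurfaces of finite volume]
{A short proof of the existence of minimal hypersurfaces of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, in all dimensions, of the theorem of Chambers and
Liokumovich that a complete manifold contains a minimal hypersurface of
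finite volume if it contains a region whose width is large compared to the
area of its boundary. The main tool is a barrier for the Allen--Cahn
equation, which forces a mountain pass solution to vanish somewhere in the
region.
\end{abstract}

\maketitle

\section{Introduction}

Chambers and Liokumovich \cite{CL} extended the existence theorem of Almgren,
Pitts and Schoen--Simon for minimal hypersurfaces to a class of non-compact
manifolds that includes all complete manifolds of finite volume. In this
article we give a simpler proof of their result.

Throughout, $M^{n+1}$ is a complete connected Riemannian manifold and
$n+1\geq 3$. The relative width of an open set $U\subset M$ is
$$\Wd(U)=\inf_f\,\sup_t\,\Hn(f^{-1}(t)),$$
where $f$ runs over all Morse functions $f:U\to[0,1]$.

\begin{theorem}\label{main}
Suppose that $U\subset M$ is a bounded open set with smooth boundary and
$\Hn(\partial U)<\frac14\Wd(U)$. Then there is a complete embedded minimal
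hypersurface $\Gamma\subset M$ that intersects $\overline U$ and satisfies
$$\Hn(\Gamma)\leq \Wd(U)+\Hn(\partial U)<\infty .$$
More precisely, $\Gamma$ is a closed subset of $M$, and it is a smooth embedded
minimal hypersurface away from a closed set of Hausdorff dimension at most
$n-7$.
\end{theorem}

\begin{remark}
The statement compares with \cite{CL} as follows.

1. It contains \cite[Theorem 1.1]{CL}, where the hypothesis is
$\Hn(\partial U)\leq\frac1{10}\Wd(U)$. The upper bound for $\Hn(\Gamma)$ is
that of \cite[Theorem 8.2]{CL}.

2. In \cite{CL} the hypersurface meets a prescribed neighbourhood of $U$, and
Question 3 there asks for one that meets $\overline U$. For conclusions of
this kind see also \cite{So} and \cite{De}. Lower bounds for the area of
$\Gamma$ near $U$ follow from the monotonicity formula.
\end{remark}

\begin{corollary}[\cite{CL}]\label{cor}
If $M$ has finite volume, or more generally if
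$\liminf_{r\to\infty}\operatorname{Vol}(B_r(x))/r=0$ for some $x\in M$, then
$M$ contains a minimal hypersurface of finite volume with the regularity
described in Theorem \ref{main}.
\end{corollary}

We use Guaraco's approach to min-max theory through the Allen--Cahn equation
\cite{Gu}. Apart from textbook material we rely on two results, both of which
are already needed for closed manifolds: the mountain pass theorem with its
index bound, and the local regularity theorem for limit interfaces. They are
stated in Section \ref{prelim}. The second one is deep, and takes the place of
the Almgren--Pitts regularity theory quoted in \cite{CL}. Neither prevents the
interface from drifting off to infinity. That is done by Proposition
\ref{trap}, whose proof takes about a page.

There are several earlier proofs. The original one replaces an arbitrary
sweepout by a nested one, by splitting and gluing Morse foliations, and then
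adapts the pull-tight and almost minimizing arguments to a non-compact
manifold. Dey \cite{De} carried this strategy over to the Allen--Cahn
equation. He constructs nested paths in $H^1$ and uses generic metrics to bound
the index; the constant $4$ also appears in his work, for a width defined by
families that need not be nested. Chambers, Dey, Liokumovich, Zhou and Zhu
\cite{CDLZZ} recently extended Corollary \ref{cor} to prescribed mean curvature
by a localized Almgren--Pitts construction. The shortest proof of Corollary
\ref{cor} known to us is due to Song \cite[Section 2]{So}, who builds on work
of Gromov \cite{Gr}. It applies when $n\leq 6$, and it combines the level set
flow, constrained Plateau problems, bumpy metrics and a min-max theorem with
index bounds for manifolds with minimal boundary.

Our argument is closest to Song's: the idea of running min-max inside a
smallest barrier around $U$ comes from \cite{Gr} and \cite{So}. What we add is
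that for functions such a barrier is given by a single minimization, that it
need not be joined to $U$ by a sweepout, and that the symmetry $u\mapsto-u$
then locates the solution. No flows, generic metrics or gluing of sweepouts
are required. To treat the Morse functions in the definition of $\Wd$ we use an
argument of Bienstock and Seymour from graph theory \cite{BS}, followed by an
explicit formula.

\section{Structure of proof}

\subsection{The barrier}
Let $\psi$ be a function that is close to $1$ on most of $U$ and equals $-1$
outside of $U$. Up to normalization, its Allen--Cahn energy can be taken close
to $\Hn(\partial U)$. We work in a large bounded domain containing $U$. Let $w$
have least energy among the functions that lie above $\psi$ and below every
solution that lies above $\psi$. Then $w$ is a supersolution, and its energy is
at most that of $\psi$.

Suppose that every path from $-1$ to $\psi$ has to climb well above the energy
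of $\psi$. Then there is a mountain pass solution $u<w$. If $u$ were positive
on $\overline U$ it would lie above $\psi$, and hence above $w$, which is
absurd. If $u$ were negative on $\overline U$ we would get $-u\geq w>u$ in the
same way. Then $u$ would be negative everywhere, and therefore equal to $-1$.
So $u$ has a zero in $\overline U$, however large the domain is.

\subsection{Widths}
It remains to see that paths from $-1$ to $\psi$ do have to climb. For
Corollary \ref{cor} the isoperimetric inequality would be enough. For Theorem
\ref{main} we must turn a path of small energy into a Morse function with small
fibers. In Section \ref{chains} we replace the path by a finite increasing
sequence of sets with small perimeters and small increments. In Section
\ref{morse} we sweep out each increment by the level sets of one fixed
function. This last step is the only place where the factor $4$ is lost.

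\section{Preliminaries}\label{prelim}

\subsection{Notation}
We write $|X|$ for the volume of $X$, call $\Hn$ area, and set
$s_+=\max\{s,0\}$. A \textbf{domain} is a bounded connected open subset of $M$
with smooth boundary. As $s\to0$, the parallel domains
$\{x\in V:\dist(x,\partial V)>s\}$ of a domain $V$ are $(1+o(1))$-bilipschitz
diffeomorphic to $V$. Hence their relative widths and boundary areas converge
to those of $V$. The relative width of a domain is finite, as one sees by
restricting a Morse function on $M$.

\subsection{The Allen--Cahn energy}
Let $F(s)=\frac14(1-s^2)^2$ for $|s|\leq1$ and $F(s)=(|s|-1)^2$ for $|s|\geq1$.
Then $F$ is even, of class $C^2$, and
\begin{equation}\label{F}
-1\leq F''\leq 2 .
\end{equation}
For a domain $\Omega$, $\e>0$ and $u\in H^1(\Omega)$ set
$$E(u)=E_\e(u;\Omega)=\int_\Omega\frac\e2|\nabla u|^2+\frac1\e F(u).$$
A \textbf{solution} is a critical point of $E$ on $H^1(\Omega)$; no boundary
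values are prescribed. Testing with $(\pm u-1)_+$ shows that a solution has
$|u|\leq1$. It is therefore smooth in $\Omega$ and satisfies
$\e^2\Delta u=u^3-u$. A \textbf{supersolution} is a function $w\in H^1(\Omega)$
with $E'(w)\phi\geq0$ for all non-negative $\phi\in H^1(\Omega)$. Inequalities
between Sobolev functions are meant almost everywhere.

Let $\sigma=\int_{-1}^1\sqrt{2F}$. The \textbf{Allen--Cahn width} of a domain
$V$ is
$$W_\e(V)=\sigma^{-1}\inf_{\{v_t\}}\max_t E_\e(v_t;V),$$
where $\{v_t\}$ runs over continuous paths in $H^1(V)$ from the constant $-1$
to the constant $1$.

A \textbf{profile} is a smooth function $q:\R\to[-1,1]$ that equals $1$ on
$[0,\infty)$ and $-1$ on $(-\infty,-R]$ for some $R$. We set
$e_q=\frac12(q')^2+F(q)$ and $\sigma_q=\int_\R e_q$. Cutting off and translating
$\tanh(s/\sqrt2)$ gives profiles with $\sigma_q$ arbitrarily close to $\sigma$.

\subsection{Two known theorems}
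The first is the mountain pass theorem with a bound on the Morse index; see
\cite{LS} and \cite[Chapter 10]{Gh}.

\begin{theorem}\label{mp}
Let $J$ be a $C^2$ functional on a Hilbert space that satisfies the
Palais--Smale condition and has Fredholm Hessian at its critical points. Let
$c$ be the infimum of $\max J$ over continuous paths joining two given points
$v_0$ and $v_1$. If $c>\max\{J(v_0),J(v_1)\}$, then $J$ has a critical point
with value $c$ and Morse index at most $1$.
\end{theorem}

The second is due to Hutchinson--Tonegawa \cite[Theorem 1]{HT} for convergence,
and to Tonegawa--Wickramasekera \cite{TW} and Guaraco
\cite[Theorems 3.7, 3.8 and Appendix B]{Gu} for regularity and for the
Riemannian setting. It is a local statement; see also \cite[Theorem 2.1]{De}.

\begin{theorem}\label{reg}
Let $\Omega$ be a domain, $\e_k\to0$, and let $u_k:\Omega\to[-1,1]$ satisfy
$\e_k^2\Delta u_k=u_k^3-u_k$. Suppose that the energies $E_{\e_k}(u_k;\Omega)$
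and the Morse indices of the $u_k$, for compactly supported variations, are
bounded. Then along a subsequence the measures
$$\sigma^{-1}\Big(\frac{\e_k}2|\nabla u_k|^2+\frac1{\e_k}F(u_k)\Big)
\,d\mathcal H^{n+1}$$
converge to the weight of a stationary integral $n$-varifold in $\Omega$. Its
support $\Gamma$ is a smooth embedded minimal hypersurface away from a closed
set of Hausdorff dimension at most $n-7$, and $|u_k|\to1$ locally uniformly in
$\Omega\setminus\Gamma$.
\end{theorem}

\section{Nested chains}\label{chains}

In this section and the next, $V$ is a domain with non-empty boundary and
$P(X)$ is the perimeter of $X$ in $V$, so that $\partial V$ is not counted. The
facts about perimeter that we use can be found in \cite[Chapter 3]{AFP}. We
identify sets that differ by a null set.

\begin{definition}
An $(A,\eta)$-\textbf{chain} is a sequence $\emptyset=X_0,X_1,\dots,X_N=V$ of
subsets of $V$ with $P(X_j)<A$ and $|X_j\setminus X_{j-1}|<\eta$ for all $j$.
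It is \textbf{nested} if $X_{j-1}\subset X_j$ for all $j$.
\end{definition}

The first lemma is the usual choice of good level sets, as in \cite{Mo} and
\cite{Gu}.

\begin{lemma}\label{exist}
If $A>\liminf_{\e\to0}W_\e(V)$, then there is an $(A,\eta)$-chain for every
$\eta>0$.
\end{lemma}

\begin{proof}
Choose $a\in(0,1)$ so close to $1$ that, for arbitrarily small $\e$, there is a
path from $-1$ to $1$ along which $E<A\int_{-a}^a\sqrt{2F}$. For $v$ on this
path the coarea formula gives
$$\int_{-a}^a\sqrt{2F(s)}\,P(\{v>s\})\,ds\leq\int_V\sqrt{2F(v)}\,|\nabla v|
\leq E(v).$$
So for some $s\in(-a,a)$ the set $X(v)=\{v>s\}$ has perimeter less than $A$.
Let $\bar v$ equal $1$ on $X(v)$ and $-1$ elsewhere. Then
$|v-\bar v|^2\leq4(1-a)^{-2}F(v)$ pointwise, so
$\|v-\bar v\|_{L^2}^2\leq C\e$ with $C=C(a,A)$. Choose points
$-1=v_0,\dots,v_N=1$ on the path with $\|v_j-v_{j-1}\|^2_{L^2}\leq\e$. Then
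$|X(v_j)\setminus X(v_{j-1})|\leq\|\bar v_j-\bar v_{j-1}\|_{L^2}^2=O(\e)$, and
for small $\e$ the sets $X(v_j)$ form the required chain.
\end{proof}

The next proof is the one Bienstock and Seymour \cite{BS} gave for monotonicity
in graph searching, with perimeter in place of the size of a cut.

\begin{lemma}\label{nested}
If there is an $(A,\eta)$-chain, then there is a nested one.
\end{lemma}

\begin{proof}
The sets of the given chain generate a finite algebra of sets of finite
perimeter. Among the $(A,\eta)$-chains of the same length in this algebra,
choose one that minimizes $\sum P(X_j)$ and, subject to this, $\sum|X_j|$. Fix
$j$ with $2\leq j\leq N-1$.

Replacing $X_j$ by $X_{j-1}\cup X_j$ enlarges none of the differences
$X_i\setminus X_{i-1}$. By minimality, $P(X_{j-1}\cup X_j)\geq P(X_j)$. Since
$$P(X_{j-1}\cup X_j)+P(X_{j-1}\cap X_j)\leq P(X_{j-1})+P(X_j),$$
we get $P(X_{j-1}\cap X_j)\leq P(X_{j-1})$. Replacing $X_{j-1}$ by
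$X_{j-1}\cap X_j$ does not enlarge any of the differences either. By minimality
again, $|X_{j-1}\cap X_j|=|X_{j-1}|$, that is, $X_{j-1}\subset X_j$.
\end{proof}

\begin{lemma}\label{smooth}
If there is a nested $(A,\eta)$-chain, then there is a bounded smooth function
$g:V\to\R$ such that, for every $j\in\Z$, the number $j\pi$ is a regular value
and the sets
$$\Sigma_j=\{g=j\pi\},\qquad D_j=\{j\pi<g<(j+1)\pi\}$$
satisfy $\Hn(\Sigma_j)<A$ and $|D_j|<\eta$.
\end{lemma}

\begin{proof}
The function $G$ that equals $j$ on $X_j\setminus X_{j-1}$ has bounded
variation. So there are smooth functions $G_k:V\to[0,N+1]$ with $G_k\to G$ in
$L^1$ and $\int_V|\nabla G_k|\to|DG|(V)$. Set $p_k(t)=P(\{G_k<t\})$ and
$p(t)=P(\{G<t\})$. For $t\notin\Z$ the sets $\{G_k<t\}$ converge in measure to
$\{G<t\}$, which is one of the $X_j$. Hence $\liminf p_k(t)\geq p(t)$. On the
other hand $\int p_k\to\int p$ by the coarea formula. It follows that
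$p_k\to p$ in $L^1(\R)$ and, along a subsequence, almost everywhere. By Sard's
theorem there is $\tau\in(0,1)$ such that every $t\in\tau+\Z$ is a regular
value of all the $G_k$ and satisfies $p_k(t)\to p(t)$. Only finitely many of
these $t$ lie in $[0,N+1]$, so $g=\pi(G_k-\tau)$ works for large $k$.
\end{proof}

\section{Morse functions and the Allen--Cahn width}\label{morse}

In this section we compare the two widths.

\begin{proposition}\label{widths}
Let $V\Subset U$ be domains with $\partial V\neq\emptyset$. Then
$$\tfrac14\Wd(V)\leq\liminf_{\e\to0}W_\e(V)\leq\limsup_{\e\to0}W_\e(V)
\leq\Wd(U).$$
\end{proposition}

\subsection{Areas of zero sets}
We need an elementary semicontinuity property. See \cite[Corollary 2]{BBH} for
a version with any finite order of vanishing.

\begin{lemma}\label{usc}
Let $\phi_k\to\phi$ smoothly near a compact set $K$, and let
$Z=K\cap\phi^{-1}(0)$. Suppose that $S=Z\cap\{d\phi=0\}$ has zero area and that
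the Hessian of $\phi$ is non-zero at each point of $S$. If
$Z_k\subset K\cap\phi_k^{-1}(0)$ are $n$-rectifiable, then
$\limsup\Hn(Z_k)\leq\Hn(Z)$.
\end{lemma}

\begin{proof}
A non-zero quadratic form has a basis of non-null vectors. So each point of $S$
lies in a coordinate cube on which $\partial_i^2\phi_k\neq0$ for all $i$ and
all large $k$. In this cube a line parallel to an axis meets $Z_k$ at most
twice. The Euclidean area of a rectifiable set is at most the sum of the areas
of its projections to the coordinate hyperplanes, counted with multiplicity.
Since $S$ is compact, there is a constant $C$ with
$\Hn(Z_k\cap B_r(x))\leq Cr^n$ for all $x\in S$, small $r$ and large $k$.

Given $\delta>0$, cover $S$ by finitely many such open balls with
$\sum r_i^n<\delta$. They contribute at most $C\delta$ to $\Hn(Z_k)$. On the
compact part of $Z$ outside the balls we have $d\phi\neq0$, so near it
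$\phi_k^{-1}(0)$ is a graph over $\phi^{-1}(0)$ that tends to zero in $C^1$.
Thus $\limsup\Hn(Z_k)\leq\Hn(Z)+C\delta$.
\end{proof}

\subsection{Proof of the lower bound}
Let $A>\liminf W_\e(V)$ and let $K\subset V$ be compact. For every $\eta>0$ we
will find bounded Morse functions $f_k$ on $V$ with
\begin{equation}\label{goal}
\limsup_{k\to\infty}\,\sup_\theta\,\Hn(K\cap f_k^{-1}(\theta))\leq4A+C\eta,
\end{equation}
where $C$ does not depend on $\eta$. This shows that the parallel domains of
$V$ have relative width at most $4A$, and hence that $\Wd(V)\leq4A$.

\medskip
\textbf{Step 1. Slicing the increments.}
Fix a smooth function $h$ on $M$ with no critical points in $\overline V$. (Take
a Morse function and move its critical points off $\overline V$ by a
diffeomorphism; this is possible because $\partial V\neq\emptyset$.) Fix
$\zeta\in C_c^\infty(V)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $K$. Let
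$Y=\zeta\nabla h/|\nabla h|$ and fix $C>\sup|\dv Y|$.

Given $\eta$, let $g$, $\Sigma_j$ and $D_j$ be provided by Lemmas \ref{exist},
\ref{nested} and \ref{smooth}, and let $\Sigma=\bigcup\Sigma_j$. Embed $M$ in a
Euclidean space and add a small generic linear function to $h$. This preserves
the properties above, and by Sard's theorem it makes $h|_\Sigma$ a Morse
function and $h+\frac1k\cot g$ a Morse function on $V\setminus\Sigma$ for every
integer $k\geq1$.

Apply the divergence theorem to $Y$ on $D_j\cap\{h<t\}$. The boundary of this
set in $V$ consists of $D_j\cap\{h=t\}$, where the normal component of $Y$ is
$\zeta$, and of a part of $\Sigma_j\cup\Sigma_{j+1}$. Therefore, for all $j$
and $t$,
\begin{equation}\label{slice}
\Hn(K\cap D_j\cap\{h=t\})\leq2A+C\eta .
\end{equation}

\textbf{Step 2. The Morse functions.}
Define $f_k$ by setting $f_k=j\pi$ on $\Sigma_j$ and
$$\cot f_k=h+\tfrac1k\cot g,\qquad j\pi<f_k<(j+1)\pi\qquad\text{on }D_j .$$
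Near $\Sigma_j$ we have
$$f_k=j\pi+\arctan\frac{k\tan g}{1+kh\tan g},$$
so $f_k$ is smooth and $df_k=k\,dg\neq0$ on $\Sigma$. By the choice of $h$, it
is a bounded Morse function on $V$.

\medskip
\textbf{Step 3. The fibers.}
To prove \eqref{goal} it is enough to consider, along a subsequence, fibers
$Z_k=K\cap f_k^{-1}(\theta_k)$ with $\theta_k\to\theta$ and all $\theta_k$ in
one interval $[j\pi,(j+1)\pi]$. Then $Z_k$ lies in the compact set
$K'=K\cap(\Sigma_j\cup D_j\cup\Sigma_{j+1})$ and in the zero set of
$$\phi_k=(h\sin\theta_k-\cos\theta_k)\sin g+\tfrac1k\sin\theta_k\cos g .$$
These functions converge smoothly near $K'$ to $\phi=\alpha\beta$, where
$\alpha=h\sin\theta-\cos\theta$ and $\beta=\sin g$. The zero set of $\beta$ is
$\Sigma$, that of $\alpha$ is empty or a level set of $h$, and $0$ is a regular
value of both. So $\phi$ and $d\phi$ vanish together only where
$\alpha=\beta=0$. This set has zero area because $h|_\Sigma$ is Morse, and on it
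the Hessian of $\phi$ is $d\alpha\otimes d\beta+d\beta\otimes d\alpha\neq0$.
Lemma \ref{usc} on $K'$ and \eqref{slice} give
$$\limsup\Hn(Z_k)\leq\Hn(\Sigma_j)+\Hn(\Sigma_{j+1})+2A+C\eta\leq4A+C\eta .$$
This proves \eqref{goal}. \qed

\subsection{Proof of the upper bound}
Let $f:U\to[0,1]$ be a Morse function whose fibers have area at most $\omega$.
There is a constant $C$ such that
\begin{equation}\label{band}
|V\cap\{|f-t|\leq a\}|\leq Ca\qquad\text{for all }t\in\R,\ a>0 .
\end{equation}
This is clear near regular points of $f$. In a Morse chart two of the
$n+1\geq3$ squares have the same sign, and the bound follows by integrating
first in these two variables.

Fix a profile $q$ and $\rho>0$. On $\overline V$ define
$$d_t=\frac{t-f}{\max\{|\nabla f|,\rho\}},\qquad v_t=q(d_t/\e),\qquad
-1\leq t\leq1 .$$
For small $\e$ this is a path in $H^1(V)$ from $-1$ to $1$. The energy density
of $v_t$ vanishes outside the layer $L=\{|d_t|\leq R\e\}$. In $L$ we have
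$|\nabla d_t|=\min\{1,|\nabla f|/\rho\}+O(\e)$, so the density is at most
$(1+O(\e))\,\e^{-1}e_q(d_t/\e)$.

Let $K=\overline V\cap\{|\nabla f|\geq\rho\}$. By Lemma \ref{usc}, with
$S=\emptyset$, the sets
$$K\cap\{d_t=\e s\}=K\cap\{f+\e s|\nabla f|=t\}$$
have area at most $\omega+o(1)$ as $\e\to0$, uniformly in $t$ and $|s|\leq R$.
By the coarea formula the energy of $v_t$ in $K$ is at most
$\sigma_q\omega+o(1)$. On $L\setminus K$ we have $|f-t|\leq R\rho\e$, so by
\eqref{band} the energy there is at most $CR\rho\max e_q+o(1)$. Letting first
$\e\to0$, then $\rho\to0$ and then $\sigma_q\to\sigma$, we obtain
$\limsup W_\e(V)\leq\omega$. \qed

\section{Trapping the mountain pass solution}

Fix a domain $\Omega$, a number $\e>0$ and a function $\psi\in H^1(\Omega)$ with
$|\psi|\leq1$. Let $c$ be the infimum of $\max E$ over all paths in
$H^1(\Omega)$ from $-1$ to $\psi$. Let $c^+$ be the same infimum over paths that
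consist of functions $v\leq\psi$.

\begin{proposition}\label{trap}
If $c>E(\psi)$, then there is a solution $u$ of Morse index at most $1$, with
$E(u)\leq c^+$, such that neither $u\geq\psi$ nor $-u\geq\psi$.
\end{proposition}

Min-max below a supersolution is a classical device (see \cite{Ho}). The point
is the choice of the supersolution.

\begin{lemma}\label{barrier}
There is a supersolution $w\geq\psi$ such that $E(w)\leq E(\psi)$ and $w\leq z$
for every solution $z\geq\psi$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of all $v\in H^1(\Omega)$ such that $v\geq\psi$ and
$v\leq z$ for every solution $z\geq\psi$. It is closed and convex and contains
$\psi$. Since $E$ is coercive and weakly lower semicontinuous, it has a
minimizer $w$ on $\mathcal K$. We only have to show that $w$ is a
supersolution.

Let $\tilde w$ minimize $I(v)=E(v)+\e^{-1}\int(v-w)^2$ among all $v\geq\psi$. We
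claim that $\tilde w\in\mathcal K$. Let $z\geq\psi$ be a solution and
$\phi=(\tilde w-z)_+$. Since $\tilde w-t\phi\geq\psi$ for $0\leq t\leq1$,
$$0\geq I'(\tilde w)\phi-E'(z)\phi
=\int\e|\nabla\phi|^2+\frac1\e\big(F'(\tilde w)-F'(z)+2(\tilde w-w)\big)\phi
\geq\frac1\e\int\phi^2 ,$$
where we used \eqref{F} and $w\leq z$. So $\phi=0$, which proves the claim.

Now $I(\tilde w)\leq I(w)=E(w)\leq E(\tilde w)$, and therefore $\tilde w=w$.
Hence $E'(w)\phi=I'(\tilde w)\phi\geq0$ for every $\phi\geq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trap}]
Let $w$ be as in Lemma \ref{barrier}. We impose the constraint $u\leq w$ by a
penalty, so that Theorem \ref{mp} applies as it stands.

\medskip
\textbf{Step 1. A solution below $w$.}
For $\delta>0$ let $Q_\delta\in C^2(\R)$ vanish on $(-\infty,0]$ and satisfy
$Q_\delta''(s)=4\min\{s_+/\delta,1\}$. Then $Q_\delta'(s)\geq2s$ for
$s\geq\delta$, while $0\leq Q_\delta'(s)\leq2\delta$ and
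$0\leq Q_\delta(s)\leq\delta^2$ for $s\leq\delta$. Set
$$J_\delta(v)=E(v)+\frac1\e\int_\Omega Q_\delta(v-w).$$
As $F''$ and $Q''_\delta$ are bounded and continuous, $E$ and $J_\delta$ are
$C^2$ on $H^1(\Omega)$. They are coercive, and by Rellich's theorem their
gradients and Hessians are compact perturbations of $\e\,\mathrm{Id}$. So they
satisfy the Palais--Smale and Fredholm conditions. We have $J_\delta\geq E$,
with equality on functions $v\leq\psi$. Theorem \ref{mp} therefore gives a
critical point $u_\delta$ of $J_\delta$, of index at most $1$, with
$c\leq J_\delta(u_\delta)\leq c^+$.

Let $\phi=(u_\delta-w-\delta)_+$. Since $w$ is a supersolution, \eqref{F} gives
\begin{align*}
0&\geq J_\delta'(u_\delta)\phi-E'(w)\phi\\
&=\int\e|\nabla\phi|^2
+\frac1\e\big(F'(u_\delta)-F'(w)+Q_\delta'(u_\delta-w)\big)\phi
\geq\frac1\e\int\phi^2 .
\end{align*}
Thus $u_\delta\leq w+\delta$. It follows that $E'(u_\delta)\to0$ and
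$J_\delta(u_\delta)-E(u_\delta)\to0$ as $\delta\to0$. By the Palais--Smale
condition a subsequence converges, in $H^1$ and almost everywhere, to a solution
$u\leq w$ with $c\leq E(u)\leq c^+$.

\medskip
\textbf{Step 2. The index.}
We have $u\neq w$, because $E(u)\geq c>E(\psi)\geq E(w)$. By \eqref{F} the
function $w-u\geq0$ satisfies $(-\e^2\Delta+2)(w-u)\geq0$ weakly. Since $\Omega$
is connected, the weak Harnack inequality \cite[Theorem 8.18]{GT} gives
\begin{equation}\label{strict}
u<w\quad\text{almost everywhere.}
\end{equation}
Hence $Q_\delta''(u_\delta-w)\to0$ almost everywhere. By dominated convergence
$J_\delta''(u_\delta)\to E''(u)$ on every two-dimensional subspace of
$H^1(\Omega)$, so $u$ has index at most $1$.

\medskip
\textbf{Step 3. The position of $u$.}
If $u\geq\psi$, then $u\geq w$ by Lemma \ref{barrier}, contrary to
\eqref{strict}. Suppose that $-u\geq\psi$. Since $-u$ is also a solution, we get
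$-u\geq w>u$, so $-1\leq u<0$ almost everywhere. Testing with the constant $1$
gives $\int F'(u)=0$, and $F'>0$ on $(-1,0)$. Hence $u\equiv-1$, contrary to
$E(u)\geq c>0$.
\end{proof}

The next lemma will turn the conclusion of Proposition \ref{trap} into a zero of
$u$.

\begin{lemma}\label{positive}
Let $U$ be a domain and $K\subset U$ compact. If $\e$ is small enough, then every
smooth $u:\overline U\to(0,1]$ with $\e^2\Delta u=u^3-u$ satisfies $u\geq1-\e$ on
$K$.
\end{lemma}

\begin{proof}
Let $\zeta:U\to(0,1]$ be smooth, equal to $1$ on $K$ and to
$\dist(\cdot,\partial U)^2$ near $\partial U$. Then $\Delta\zeta>0$ near
$\partial U$, so $\Delta\zeta\geq-C\zeta$ on $U$ for some $C>0$. The function
$u/\zeta$ attains its minimum $\lambda>0$ at a point $x\in U$. There
$u-\lambda\zeta\geq0$ vanishes, so
$\Delta u(x)\geq\lambda\Delta\zeta(x)\geq-Cu(x)$. The equation now gives
$u(x)^2\geq1-C\e^2$. For small $\e$ we get $u\geq\lambda\geq u(x)\geq1-\e$ on
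$K$.
\end{proof}

\section{Convergence to a minimal hypersurface}

\subsection{Proof of Theorem \ref{main}}
The set $U$ has finitely many components. Morse functions on them can be given
disjoint ranges, so one component has the same relative width as $U$. We may
therefore assume that $U$ is a domain. If $\partial U=\emptyset$, then $U=M$ is
closed and the statement is the classical one; see
\cite[Theorem B and Proposition C]{Gu}. So let $\partial U\neq\emptyset$.

Fix $\delta>0$ and a domain $\Omega\supset\overline U$. Choose parallel domains
$V\Subset V'\Subset U$ and a profile $q$ such that
\begin{equation}\label{choice}
\frac{\sigma_q}\sigma\Hn(\partial V)
<\min\Big\{\frac14\Wd(V),\ \Hn(\partial U)+\delta\Big\}.
\end{equation}
On $\Omega$ define
$$\psi=\min\big\{1-\e,\ q(-\dist(\cdot,V)/\e)\big\}.$$
For small $\e$ this function equals $1-\e$ on $V$ and $-1$ outside a compact
subset of $V'$. The coarea formula and the bound $F(1-\e)\leq\e^2$ give
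$E(\psi)\leq\sigma_q\Hn(\partial V)+o(1)$ as $\e\to0$.

We estimate $c$ and $c^+$ for small $\e$. A path from $-1$ to $\psi$ can be
restricted to $V$ and continued through the constants from $1-\e$ to $1$,
without increasing its maximal energy. By Proposition \ref{widths} and
\eqref{choice},
$$c\geq\sigma W_\e(V)>E(\psi).$$
If $\{v_t\}$ is a path in $H^1(V')$ from $-1$ to $1$, then
$\min\{\psi,\max\{v_t,-1\}\}$, extended by $-1$, is a path in $H^1(\Omega)$ from
$-1$ to $\psi$. It stays below $\psi$ and has energy at most
$E_\e(v_t;V')+E(\psi)$. By Proposition \ref{widths} and \eqref{choice} again,
$$c^+\leq\sigma W_\e(V')+E(\psi)
\leq\sigma\big(\Wd(U)+\Hn(\partial U)+\delta\big).$$

Let $u$ be the solution given by Proposition \ref{trap}. If $u$ had no zero in
the connected set $\overline U$, then one of $\pm u$ would be positive there. By
Lemma \ref{positive} it would be at least $1-\e$ on $V'$, and hence at least
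$\psi$ on $\Omega$. The proposition excludes this, so $u$ vanishes somewhere in
$\overline U$.

Now apply this construction with $\delta=1/k$ and with domains $\Omega_k$ that
exhaust $M$. We obtain $\e_k\to0$ and solutions $u_k$ on $\Omega_k$, of index at
most $1$, with zeros $x_k\in\overline U$ and
$$\sigma^{-1}E_{\e_k}(u_k;\Omega_k)\leq\Wd(U)+\Hn(\partial U)+1/k .$$
Theorem \ref{reg} and a diagonal argument give a stationary integral varifold in
$M$ whose support $\Gamma$ has the required regularity. Its mass, and hence
$\Hn(\Gamma)$, is at most $\Wd(U)+\Hn(\partial U)$. If $\Gamma$ were disjoint
from $\overline U$, then $|u_k|$ would tend to $1$ uniformly on $\overline U$,
contrary to $u_k(x_k)=0$. \qed

\subsection{Proof of Corollary \ref{cor}}
Fix a small ball $B$ centered at $x$. A Morse function on an open set
$U\supset B$ has a fiber that bisects the volume of $B$. By the relative
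isoperimetric inequality in $B$, we have $\Wd(U)\geq b$ for a constant $b>0$
independent of $U$. Let $d$ be a smooth function with
$|d-\dist(\cdot,x)|\leq1$ and $|\nabla d|\leq2$, and fix $t_0>\sup_Bd$. The
coarea formula gives
$$\int_{t_0}^{r-1}\Hn(\{d=t\})\,dt\leq2|B_r(x)| .$$
By the growth assumption and Sard's theorem, some regular value $t>t_0$ has
$\Hn(\{d=t\})<b/4$. Theorem \ref{main} applies to $U=\{d<t\}$. \qed

\end{document}
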